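# Static solutions of modified Hořava–Lifshitz gravity with a cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the static, spherically symmetric, zero-shift vacua of the Blas–Pujolas–Sibiryakov theory with a cosmological constant of either sign, throughout the stable range of the coupling. The equations are solvable by quadratures for exactly one coupling in this range, and there we give the general solution. We then drop spherical symmetry. For every dynamical exponent $z>1$, the two-derivative theory has a unique regular static Lifshitz vacuum with a round sphere at infinity. For positive cosmological constant we find the exact range of couplings in which a spatially complete static vacuum exists.

## 1. Introduction and results

Blas, Pujolas and Sibiryakov [1] extended Hořava's theory [2] by terms containing $a_i=\partial_iN/N$. Kiritsis [3] studied static, spherically symmetric solutions with zero shift of

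$$S=\int dt\,d^3x\sqrt g\,N\left[\alpha(K_{ij}K^{ij}-\lambda K^2)+\beta C_{ij}C^{ij}+\xi R+a_1a_ia^i+\sigma\right].\tag{1.1}$$

For $\sigma=0$ he obtained them exactly. They agree with the static aether solutions of [4], recently revisited in [5]. For $\sigma\ne0$ he reduced the problem to a first-order equation, which he studied only at large distance.

Planar Lifshitz solutions were found in [6]. Bellorín, Restuccia and Sotomayor [7] treated the spherical problem for $\sigma>0$ and small $a_1$, partly numerically, and found throats, naked singularities and Lifshitz asymptotics. Bellorín [8] observed that the static equations are quasi-Einstein equations.

Here we complete the spherical problem, and then ask whether spherical symmetry has to be assumed. The shift vanishes throughout. We define

$$b=\frac{4\xi}{a_1},\qquad \Lambda=-\frac{\sigma}{2\xi}\neq0,\qquad z=\frac b{b-4},$$

and work in the stable range $b>2$. General relativity is the limit $b\to\infty$. The area radius is $r$, and $f=g^{rr}$. Solutions are counted up to isometry and constant rescaling of $N$. Our results are the following.

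- **Spherical solutions, $\Lambda<0$.** Every solution has an end that is Lifshitz with exponent $z$ if $b>4$, paraboloidal if $b=4$, and $AdS_2\times S^2$ if $b<4$. Apart from $AdS_2\times S^2$ itself, the other end is one of the following:
  - a smooth centre (exactly one solution, which we call the soliton);
  - a point singularity (a one-parameter family);
  - a singularity of infinite area (a one-parameter family, present iff $b>8/3$);
  - a Lifshitz region with $z<0$ (exactly one solution, present iff $8/3<b<4$).

- **Spherical solutions, $\Lambda>0$.** Every solution has an end with $r\to\infty$ and $N\to0$. It is a singularity at finite distance if $b>8/3$, and lies at infinite distance otherwise. The other end is a smooth centre (exactly one solution), a point singularity (a one-parameter family), or a second end of the first kind. In the last case there is exactly one solution for each throat radius $r_*\le\Lambda^{-1/2}$.

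- **Exact solvability.** The spherical equations have a Liouvillian first integral, that is, one built by algebraic operations, exponentials and quadratures, **iff $b=18/5$**. The general solution is then (6.2)–(6.3). For all other $b>2$, no solution has an algebraic $f(r)$.

- **Uniqueness without symmetry.** Let $\beta=0$, $\Lambda<0$ and $b>4$, so that $z>1$. Every smooth static vacuum without inner boundary that is asymptotically Lifshitz in the sense of (7.2), with a round sphere at infinity, is the soliton.

- **A sharp threshold without symmetry.** Let $\beta=0$ and $\Lambda>0$. A static vacuum with $N>0$ and a complete spatial metric exists iff $b\le8/3$.

Some special cases appear in other settings. For integer $z$ the soliton is the base of one of Böhm's Einstein metrics [9], and for $b=4$ it is Bryant's Ricci soliton. The case $b=18/5$ is related by a Weyl rescaling to the integrable Ricci-flat warped product with factors of dimensions 2 and 8 [10]. What is new about solvability is this identification and the proof that no other stable coupling works.

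At $z=1$ the uniqueness statement becomes the known uniqueness of anti-de Sitter space [11, 12], whose proofs there use a positive mass theorem. We instead adapt Brendle's strategy for steady Ricci solitons [13]. The main new ingredient is the curvature estimate of section 7.5, which plays the role of the Anderson–Chow inequality [14]. Some such input is needed, since symmetries of conformal infinity do not extend inwards in general [15].

## 2. The equations of motion

Put

$$s=\sqrt{\frac b{b-2}}>1,\qquad B=-\Lambda .$$

Then $z=s^2/(2-s^2)$. The values $b=4,\ 18/5,\ 8/3$ correspond to $s=\sqrt2,\ 3/2,\ 2$.

For static fields with zero shift, $K_{ij}=0$. The Cotton term does not contribute in spherical symmetry, and otherwise we set $\beta=0$. The field equations are then [7, 8]

$$R_{ij}=\frac{\nabla_i\nabla_jN}{N}-\frac4b\,a_ia_j-(2-s^2)B\,g_{ij},\qquad \Delta N=s^2BN.\tag{2.1}$$

The three- and four-dimensional scalar curvatures both equal $-\frac4b a_ia^i$ plus a constant. Thus $\nabla\log N$ is bounded wherever $R$ is, and $N$ cannot vanish at a regular surface at finite distance.

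We use proper radial distance, which remains a good coordinate at a throat:

$$ds^2=-N(\rho)^2dt^2+d\rho^2+r(\rho)^2d\Omega^2 .$$

With $x=r'/r$, $y=N'/N$ and $A=r^{-2}$, equations (2.1) become

$$x'=-(2x+y)x+A+(2-s^2)B,\qquad y'=-(2x+y)y+s^2B,$$

$$(x+y)^2-y^2/s^2=A+B .$$

Set $P=x+y$ and $Q=y/s$. Eliminating $A$ leaves a quadratic system in the plane,

$$P'=-P^2+sPQ-Q^2+B,\qquad Q'=-2PQ+sQ^2+sB,\tag{2.2}$$

with

$$A=P^2-Q^2-B,\qquad A'=-2xA,\qquad x=P-sQ.\tag{2.3}$$

Conversely, each orbit in $A>0$ gives a solution, with $r=A^{-1/2}$, $\log N=s\int Q\,d\rho$ and $f=x^2/A$.

The reflection $(\rho,P,Q)\to-(\rho,P,Q)$ maps an orbit to one with the same geometry. We denote it by a bar. We will also use

$$x'\big|_{x=0}=(s^2-1)(Q^2-B)\tag{2.4}$$

and, with $U=P+Q$ and $V=P-Q$,

$$U'\big|_{A=0}=\tfrac12(s-2)U^2+\tfrac12(s+2)B.\tag{2.5}$$

## 3. Fixed points and large distance expansions

We compactify the plane to the Poincaré disc. For $P>0$ use $q=Q/P$, $Z=1/P$ and $d\tau=P\,d\rho$. Then

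$$\dot q=q^3-q+BZ^2(s-q),\qquad \dot Z=Z(1-sq+q^2-BZ^2).\tag{3.1}$$

By (2.3), a finite fixed point has $x=0$ or $A=0$. Up to reflection, the complete list is:

| Point | Position | Eigenvalues in $\tau$ |
|---|---|---|
| $O$ | $q=0,\ Z=0$ | $-1$ along $Z=0$, and $1$ |
| $K_\pm$ | $q=\pm1,\ Z=0$ | $2$ along $Z=0$, and $2\mp s$ |
| $L$ | $q=s/2,\ P^2=4B/(4-s^2)$ | $(s^2-4)/2$ along $A=0$, and $s^2-2$ |
| $C$ | $P=sQ,\ Q^2=B$ | $\frac12\big(-1\pm\sqrt{16/s^2-7}\big)$ |

**The point $O$ is a smooth centre.** Its unstable manifold is an analytic graph $q(Z)$, which is even by symmetry. Hence $Z=\rho+\cdots$ is odd and analytic in $\rho$. So is $r=Z(1-q^2-BZ^2)^{-1/2}$, while $N$ is even and positive.

**The points $K_\pm$ are singularities.** At $K_-$, and at $K_+$ for $s<2$, we have $Z\simeq(2\mp s)\rho$. Therefore

$$r\sim\rho^{(1\mp s)/(2\mp s)},\qquad N\sim\rho^{\pm s/(2\mp s)}\qquad(\rho\to0).$$

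The curvature diverges because $y$ does. The area tends to zero at $K_-$ and to infinity at $K_+$.

For $s=2$ the conic $A=0$ is a centre manifold of $K_+$, and on it $\dot Z\simeq\Lambda Z^3$. So $K_+$ is a saddle for $\Lambda<0$ and a source for $\Lambda>0$. In the latter case $P'\to-\Lambda$, and the end lies at infinite distance.

**The point $C$ is $AdS_2\times S^2$.** It has $A=(s^2-2)B$, so it is physical iff $\Lambda<0$ and $s>\sqrt2$. It is then a sink.

**The point $L$ is a Lifshitz region.** For $s\ne\sqrt2$ it has $y=zx$ and

$$x^2=\ell^{-2}\equiv-\frac{(b-4)^2\Lambda}{(b-2)(3b-8)} .$$

For $\Lambda<0$ and $b>4$ it is an attracting node, with eigenvalues $-2$ and $-(z+2)$ in the variable $\log r$. By the Poincaré–Dulac theorem, $x$ and $y$ are convergent series in $r^{-2}$ and $r^{-z-2}$. The latter may be accompanied by $\log r$ when $z$ is an even integer. Thus

$$f=\frac{r^2}{\ell^2}\big(1+O(r^{-2})\big),\qquad N\propto r^z\big(1+O(r^{-2})\big),\tag{3.2}$$

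and these expansions may be differentiated. The integration constant enters $f$ at order $r^{-z}$, as in [3]. The lapse is a power, in agreement with [7] and not with the exponential growth stated in [3].

For $\Lambda<0$ and $b=4$, the points $L$ and $C$ merge. On the centre manifold $x\simeq A/\sqrt{2B}$, so $A'\simeq-2A^2/\sqrt{2B}$. The point therefore attracts from the side $A>0$. Both $r^2$ and $\log N$ grow linearly in $\rho$. This is the paraboloidal end.

## 4. Study of the solutions for $\Lambda<0$

The region $A>0$ has two components, exchanged by reflection. Let $D$ be the closure in the disc of the one with $P>0$. Its boundary consists of the following orbits:

- at infinity, $K_\pm\to O$;
- on the conic, by (2.5), $K_\pm\to L$ if $s<2$, and $K_-\to K_+$ if $s\ge2$.

The vector field (2.2) multiplied by $A^{-3/2}$ has divergence $-PA^{-3/2}<0$. Hence there are no periodic orbits. By the Poincaré–Bendixson theorem, each limit set of an interior orbit contains a fixed point.

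If this point is a source or a sink, it is the whole limit set. If it is a saddle and the limit set is larger, the set contains an incoming and an outgoing separatrix of the saddle. All incoming separatrices lie in the boundary listed above, and following them backwards leads to a source. The limit set would then contain that source, which is a contradiction.

Every non-constant interior orbit therefore runs from one fixed point to another. It must end at the only sink, which is $L$ for $s\le\sqrt2$ and $C$ for $s>\sqrt2$.

The possible starting points can be read from section 3. The saddle $O$ emits one interior orbit. The source $K_-$ emits a one-parameter family, and so does $K_+$ iff $s<2$. The point $L$ emits one interior orbit iff $\sqrt2<s<2$. This proves the first result.

## 5. Study of the solutions for $\Lambda>0$

Now $A>0$ is the simply connected region between the two branches of the conic. It contains no fixed point, and hence no periodic orbit. The boundary orbits are the following and their reflections:

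- at infinity, $K_\pm\to O$;
- on the conic, $K_+\to\bar K_-$ if $s\le2$, and $L\to K_+$, $L\to\bar K_-$ if $s>2$.

Let $I=K_+$ for $s\le2$ and $I=L$ for $s>2$. In both cases $I$ is a source at which $r\to\infty$ and $N\to0$. It lies at finite distance iff $s<2$.

The limit set argument of section 4 applies, with outgoing separatrices used at the barred saddles. Every interior orbit therefore starts at $O$, $K_-$ or $I$, and ends at $\bar O$, $\bar K_-$ or $\bar I$.

We have $x>0$ near $O,K_-,\bar I$, and $x<0$ near $\bar O,\bar K_-,I$. By (2.4), $x$ can cross zero only upwards. Up to reflection, the only orbits are thus

$$O\to\bar I,\qquad K_-\to\bar I,\qquad I\to\bar I .$$

There is one of the first type and a one-parameter family of the second. Those of the third type are the orbits that meet the line $x=0$. They do so once, at a point where $r_*^{-2}=\Lambda+(s^2-1)Q^2$. Reflection identifies $\pm Q$, and the second result follows.

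## 6. Finding exact solutions

Let $s=3/2$ and $F=QV-B/2$. From (2.2),

$$F'=(4Q-3P)F=-(3x+y/3)F,\qquad A=V^2+2F.\tag{6.1}$$

Hence $M=Fr^3N^{1/3}$ is constant. Define

$$\varrho=rN^{1/3},\qquad \Phi=N^{2/3},\qquad d\chi=d\rho/r,$$

so that $\varrho'/\varrho=V$ and $\Phi'/\Phi=Q$. The relations $A=V^2+2F$ and $QV=F+B/2$ become

$$\varrho_\chi^2=\varrho^2-2M\varrho,\qquad \varrho_\chi\Phi_\chi-M\Phi=-\tfrac12\Lambda\varrho^3 .$$

The function $\varrho$ is not constant, since no orbit of (2.2) lies in $V=0$. The second equation is linear in $\Phi$, with homogeneous solution $\omega=\varrho_\chi/\varrho$. For $M\ne0$, with $\epsilon=\operatorname{sign}M$, integration gives

$$ds^2=-\Phi^3dt^2+\frac{\varrho^2}{\Phi}\,(d\chi^2+d\Omega^2),\qquad \varrho=|M|(\cosh\chi+\epsilon),\tag{6.2}$$

$$\Phi=c\,\omega-\frac{\Lambda M^2}{4}\Big[\omega\big(\sinh\chi\cosh\chi+8\epsilon\sinh\chi+15\chi\big)-16\Big],\qquad \omega=\frac{\sinh\chi}{\cosh\chi+\epsilon}.\tag{6.3}$$

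Here $c$ is a constant, and $\chi$ ranges over an interval on which $\varrho$ and $\Phi$ are positive.

For $M=0$ we have instead $\varrho=e^\chi$ and $\Phi=c-\Lambda\varrho^2/4$. Taking $c=1$ gives the solution with a smooth centre,

$$ds^2=-\frac{dt^2}{(1+\Lambda r^2/4)^3}+\frac{dr^2}{(1+\Lambda r^2/4)^2}+r^2d\Omega^2 .$$

The appendix proves that no other $b>2$ is solvable by quadratures.

## 7. Solutions without spherical symmetry

From now on $\beta=0$, and $(g,N)$ is a smooth solution of (2.1) with $N>0$ on a connected three-manifold $\Sigma$ without boundary.

### 7.1 Positive cosmological constant

Integrating the second equation of (2.1) shows that $\Sigma$ is not compact. The metric $\tilde g=N^2g$ has

$$\tilde R_{ij}=\frac2{s^2}\,a_ia_j+2\Lambda g_{ij}.$$

Suppose $g$ is complete. A $\tilde g$-shortest path from a point to the boundary of a large $g$-ball about it is a minimizing $\tilde g$-geodesic, and its $g$-length is as large as we like.

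Parametrize this path by $g$-length. Let $y=N'/N$, and let $H$ be $N$ times the mean curvature of the $\tilde g$-distance spheres about the initial point. The Riccati inequality for $\tilde g$ gives

$$H'\le yH-\frac{H^2}2-\frac{2y^2}{s^2}-2\Lambda\le-\frac{4-s^2}8H^2-2\Lambda .$$

For $s<2$ this has no solution on an interval longer than $2\pi/\sqrt{(4-s^2)\Lambda}$. So $g$ cannot be complete when $b>8/3$. For $b\le8/3$ the orbit $O\to\bar I$ of section 5 gives a complete $g$. This proves the last result.

### 7.2 Negative cosmological constant: boundary conditions

Let $\Lambda<0$ and $z>1$, and choose units with $\ell=1$. Put

$$u=N^{1/z},\qquad v=\log u,\qquad w=1-|\nabla v|^2,\qquad E=\frac{\nabla^2u}{u}-g,\qquad \mathcal D=\Delta+z\nabla_{\nabla v}.$$

Equations (2.1) give

$$\mathrm{Ric}=zE-2g,\qquad \mathcal Dv=z+2,\qquad \operatorname{tr}E=(z-1)w.\tag{7.1}$$

We call the solution *asymptotically Lifshitz*, with boundary metric $\gamma$, if outside a compact set $\Sigma$ is $(u_0,\infty)\times S^2$ and

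$$g=\frac{du^2}{u^2(1-w)}+u^2\gamma_u,\qquad w=O(u^{-2}),\qquad \gamma_u=\gamma+O(u^{-2}).\tag{7.2}$$

The estimates are to hold with up to two derivatives, each angular or $u\partial_u$. The error terms may depend arbitrarily on the angles. By (3.2), the soliton is of this form.

We will prove that **if $\gamma$ has Gauss curvature $K_\gamma>0$, every Killing vector of $\gamma$ extends to a Killing vector of $g$ that preserves $N$.** Uniqueness will follow.

### 7.3 A positive supersolution

Bochner's formula and (7.1) give

$$\tfrac12\mathcal D|\nabla v|^2=|\nabla^2v|^2+z|\nabla v|^4-(z+2)|\nabla v|^2 .$$

Insert $\nabla^2v=E+g-dv\otimes dv$ and $\nabla w=-2E(\nabla v)-2w\nabla v$. The result is

$$\mathcal Dw+2\nabla v\cdot\nabla w=-2|E|^2-2(z+2)w-2(z-1)w^2.\tag{7.3}$$

The function $k=u^2w$ generalizes the quantity $N^2-|\nabla N|^2$ familiar at $z=1$. It satisfies

$$\nabla k=-2u^2E(\nabla v),\qquad \mathcal Dk-2\nabla v\cdot\nabla k=-2u^2\big(|E|^2+(z-1)w^2\big)\le0.\tag{7.4}$$

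To find $k$ at infinity, note that $E=O(u^{-2})$ by (7.2). By (7.1), the sectional curvature of the plane orthogonal to a unit vector $n$ is

$$-1+\tfrac12z(z-1)w-zE_{nn}.\tag{7.5}$$

The second fundamental form of a level set of $u$ is the restriction of $(g+E)/\sqrt{1-w}$. The Gauss equation and (7.4) therefore give

$$K_{\gamma_u}=(z+1)u^2\big(\tfrac12zw-E_{nn}\big)+O(u^{-2})=\tfrac12(z+1)\big(zk+u\partial_uk\big)+O(u^{-2}).$$

Integrating in $u$, we find $k\to2K_\gamma/(z(z+1))>0$ uniformly. By (7.4) and the minimum principle, $k$ has a positive lower bound on $\Sigma$. In particular $0<w\le1$.

From (7.3) and (7.1) we now obtain

$$-\frac{\mathcal D(uw)}{uw}=z+1+\frac{2|E|^2}w+(2z-1)w,\qquad -\frac{\mathcal Du^{-z-1}}{u^{-z-1}}=z+1+(z+1)^2w .$$

We take a geometric mean of these two functions,

$$\Psi=(uw)^\kappa\,u^{-(z+1)(1-\kappa)},\qquad \kappa=\frac{z(z+3)}{(z+1)(z+2)}\in(0,1).$$

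Then $\mathcal D\Psi/\Psi$ is the weighted mean of the corresponding ratios, minus $\kappa(1-\kappa)|\nabla\log(u^{z+2}w)|^2$. Hence

$$\mathcal D\Psi\le-\mathcal V\Psi,\qquad \mathcal V=z+1+\kappa\Big[\frac{2|E|^2}w+(2z-1)w\Big]+(1-\kappa)(z+1)^2w.\tag{7.6}$$

Moreover $\Psi=k^\kappa u^{-1-z(1-\kappa)}$, and $z(1-\kappa)=2z/((z+1)(z+2))<1$. It follows that

$$u^2\Psi\to\infty\quad\text{as }u\to\infty.\tag{7.7}$$

### 7.4 The linearized equations

For integer $z$, equations (7.1) say that $\hat g=g+u^2\delta$ on $\Sigma\times\mathbb R^z$ is Einstein with constant $-(z+2)$. Represent a tensor $h+h_0u^2\delta$ by the pair $\hat h=(h,h_0)$, and put $\zeta=h(\nabla v)-h_0\,dv$. The norm, trace, rough Laplacians and curvature action of $\hat g$ are

$$|\hat h|^2=|h|^2+zh_0^2,\qquad \operatorname{tr}\hat h=\operatorname{tr}h+zh_0,$$

$$\hat\Delta\hat h=\big(\mathcal Dh-z(\zeta\otimes dv+dv\otimes\zeta),\ \ \mathcal Dh_0+2\zeta(\nabla v)\big),\qquad \hat\Delta X=\mathcal DX-zX(v)\nabla v,$$

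$$\hat{\mathcal R}\hat h=\big(R_{ikjl}h^{kl}-zh_0(E+g)_{ij},\ \ -\langle E+g,h\rangle-(z-1)(1-w)h_0\big).$$

Here $X$ is a vector field on $\Sigma$, and $L_X\hat g=(L_Xg,\,2X(v))$. For real $z$ we take these formulas as definitions.

For any Riemannian metric $\hat g$, the tensor $\hat h=L_X\hat g$ obeys the linearized Ricci identity

$$\hat\Delta\hat h+2\hat{\mathcal R}\hat h-\widehat{\mathrm{Ric}}\circ\hat h-\hat h\circ\widehat{\mathrm{Ric}}+2L_X\widehat{\mathrm{Ric}}=L_{\hat\Delta X+\widehat{\mathrm{Ric}}(X)}\,\hat g .$$

Apply it to $g+u^2\delta$ with *arbitrary* $g,u,X$, for which $\widehat{\mathrm{Ric}}=(\mathrm{Ric}-z\nabla^2u/u,\,-\mathcal Dv)$. Each component is a polynomial in $z$. Since the identity holds for all positive integers, it holds for all real $z$.

Imposing (7.1) afterwards, we conclude that

$$\mathcal LX\equiv\hat\Delta X-(z+2)X=0\quad\Longrightarrow\quad \hat\Delta\hat h+2\hat{\mathcal R}\hat h=0.\tag{7.8}$$

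### 7.5 The curvature estimate

We claim that every traceless $\hat h$ satisfies

$$2\langle\hat{\mathcal R}\hat h,\hat h\rangle\le\mathcal V\,|\hat h|^2.\tag{7.9}$$

Normalize $|\hat h|=1$ and diagonalize $h$, with eigenvalues $h_i$. For $\{i,j,k\}=\{1,2,3\}$ define

$$d_i=h_i-h_0,\qquad p_i=d_jd_k,\qquad e=\sum p_i,\qquad \Pi=\sum\Big(p_i-\frac e3\Big)^2,\qquad \nu=(z+2)|d|^2-2e .$$

Tracelessness gives $\sum d_i=-(z+3)h_0$, and hence $\nu=(z+3)|\hat h|^2=z+3$.

Let $\mathring E$ be the trace-free part of $E$. Using (7.5) and $\operatorname{tr}E=(z-1)w$, we find

$$\langle\hat{\mathcal R}\hat h,\hat h\rangle=1+z(z-1)we-2z\sum E_{ii}\,p_i=1+\tfrac13z(z-1)we-2z\sum\mathring E_{ii}\Big(p_i-\frac e3\Big).$$

The Cauchy–Schwarz inequality gives

$$2\langle\hat{\mathcal R}\hat h,\hat h\rangle\le2+\frac{2\kappa|\mathring E|^2}w+w\Big[\frac23z(z-1)e+\frac{2z^2}\kappa\Pi\Big].\tag{7.10}$$

In (7.6) use $|E|^2=|\mathring E|^2+(z-1)^2w^2/3$ and $z-1\ge(z-1)w$. This yields

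$$\mathcal V\ge2+\frac{2\kappa|\mathring E|^2}w+w\,\frac{z(z+3)(2z+1)}{3(z+1)}.\tag{7.11}$$

Subtract the bracket in (7.10) from the last coefficient in (7.11), and multiply by $3(z+1)(z+3)/z$. Since $\nu=z+3$, the outcome is the left side of the identity

$$\begin{aligned}&(2z+1)\nu^2-2(z^2-1)e\nu-6(z+1)^2(z+2)\Pi\\&\qquad=(z+2)\Big[(z+1)^2\sum_{i<j}(d_i-d_j)^2(d_i+d_j-d_k)^2+z\big(|d|^2-2e\big)^2\Big].\end{aligned}\tag{7.12}$$

To verify (7.12), observe that both sides are symmetric quartic forms in $d$. Such a form is fixed by its values at $(1,0,0)$, $(1,1,0)$, $(1,-1,0)$ and $(1,1,1)$. At these points both sides equal, respectively,

$$(2z+1)(z+2)^2,\qquad 0,\qquad 8(z+2)(z^2+4z+1),\qquad 9z(z+2).$$

The right side of (7.12) is non-negative, which proves (7.9).

It follows that **a solution of $\hat\Delta\hat h+2\hat{\mathcal R}\hat h=0$ with $|\hat h|=O(u^{-2})$ vanishes.** Indeed, its trace obeys $\mathcal D\operatorname{tr}\hat h=2(z+2)\operatorname{tr}\hat h$ and decays, so it is zero by the maximum principle. Next,

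$$\tfrac12\mathcal D|\hat h|^2=\langle\hat\Delta\hat h,\hat h\rangle+|\nabla h|^2+z|\nabla h_0|^2+2z|\zeta|^2 .$$

With (7.9) this gives $\mathcal D|\hat h|\ge-\mathcal V|\hat h|$ wherever $\hat h\ne0$. There, by (7.6), the ratio $\psi=|\hat h|/\Psi$ satisfies

$$\mathcal D\psi+2\nabla\log\Psi\cdot\nabla\psi\ge0 .$$

By (7.7), $\psi$ tends to zero at infinity. The strong maximum principle excludes a positive maximum, so $\hat h=0$.

### 7.6 Extending the boundary symmetries

Take a Killing vector of $\gamma$, extend it independently of $u$, and multiply it by a cutoff function of $u$ equal to one near infinity. Call the result $X_0$.

Then $X_0(v)=0$. By (7.2), $h=L_{X_0}g$ and $\nabla h$ are $O(u^{-2})$. Using (7.1),

$$\mathcal LX_0=\operatorname{div}h-\tfrac12\nabla\operatorname{tr}h+z\,h(\nabla v),$$

so $|\mathcal LX_0|\le c\,u^{-2}$ on $\Sigma$ for some constant $c$.

The operator $-\mathcal L$ is symmetric and coercive for the measure $u^z\sqrt g\,d^3x$. We can therefore solve $\mathcal LX_1=-\mathcal LX_0$ on $\{u\le u_1\}$, for large $u_1$, with zero boundary values. Where $X_1\ne0$ we have

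$$\mathcal D|X_1|\ge(z+2)|X_1|-c\,u^{-2},\qquad\text{while}\qquad \mathcal Du^{-2}=-(2z+4w)u^{-2}<0 .$$

Thus $|X_1|-c\,u^{-2}$ has no positive maximum, and $|X_1|\le c\,u^{-2}$ independently of $u_1$.

A subsequence converges as $u_1\to\infty$ to a solution on $\Sigma$. Interior elliptic estimates on balls of fixed radius are uniform by (7.2), and give $|\nabla X_1|=O(u^{-2})$.

The field $X=X_0+X_1$ satisfies $\mathcal LX=0$ and $L_X\hat g=O(u^{-2})$. By (7.8) and section 7.5, $L_X\hat g=0$. So $X$ is a Killing vector preserving $N$, as claimed.

Near infinity $X$ is tangent to the level sets and commutes with $\partial_u=\nabla u/|\nabla u|^2$. The components of $X_1$ are therefore independent of $u$, and its decay forces $X_1=0$ there.

Now let $\gamma$ be round. Then $w$ and $\gamma_u$ are rotation invariant for large $u$. The end of $\Sigma$ is thus the end of one of the solutions of section 4, which for $b>4$ start at $O$, $K_-$ or $K_+$.

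Equations (2.1) are elliptic in harmonic coordinates, so $g$ and $N$ are analytic (the argument of [16]). Since $g$ is complete, an inward radial geodesic continues for ever, and $N$ is positive and analytic along it. It must agree with the spherical lapse on the whole range of the latter. This excludes $K_\pm$, where $N$ tends to zero or infinity at finite distance. The end is therefore that of the soliton.

The soliton is complete and simply connected, so the isometry between the ends continues analytically to a covering of $\Sigma$ by the soliton that preserves $N$. Deck transformations fix the centre, which is the unique minimum of $N$ because $(r^2N')'=s^2Br^2N>0$. They are therefore trivial, and $\Sigma$ is the soliton. This proves the uniqueness result.

## Appendix. The couplings that are not solvable

We work over $\mathbb C$ and use two theorems on planar polynomial systems. If such a system has a Liouvillian first integral, it has an integrating factor $\mu$ with $d\log\mu$ rational [17]. Moreover, $\mu$ can be taken to be a product of powers of polynomials and the exponential of a rational function, with zeros and singularities only on invariant algebraic curves [18].

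### A.1 Invariant curves

Suppose (2.2) has an irreducible invariant algebraic curve other than $A=0$. Its union with its reflection is defined by a square-free polynomial $F$ of definite parity, prime to $A$. The vector field is even, so

$$F'=(k_1x+k_2y)F\tag{A.1}$$

with constants $k_1,k_2$.

The divergence of (2.2) is $-4x-y$, and $A'=-2xA$. If $k_2\neq0$, a product of powers of $F$ and $A$ is an integrating factor. If $k_2=0$, then $FA^{k_1/2}$ is a first integral. Either way there is a Liouvillian first integral. By (6.1), this happens at $s=3/2$.

An algebraic $f(r)$ gives a polynomial relation between $x^2$ and $A$ along an orbit, and hence such a curve. So it remains only to exclude Liouvillian first integrals for $s>1$, $s\ne3/2$.

### A.2 Non-integer $s$

With $W=BZ^2$, system (3.1) becomes

$$\frac{dW}{dq}=\frac{2W(1-sq+q^2-W)}{q^3-q+W(s-q)} .$$

This change of variables is algebraic, so it preserves Liouvillian integrability. Define

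$$G=\Big(\frac{1+q}{1-q}\Big)^s,\qquad Y=\frac{(1-q^2)^2G}{q^2}\Big(\frac1W+\frac{s-q}{q^3-q}\Big).$$

The equation takes the form $dY/dq=f_1+f_0/Y$, where

$$f_1=\frac{2(s-2q)(1-sq)G}{q^4}-\frac d{dq}\frac{(1-q^2)(s-q)G}{q^3},\qquad f_0=\frac{2(1-q^2)(s-q)(s-2q)(1-sq)G^2}{q^7}.$$

The Taylor coefficients $c_n$ of $G^j$ obey $(n+1)c_{n+1}=2js\,c_n+(n-1)c_{n-1}$, with $c_0=1$ and $c_{-1}=0$. They give the residues at $q=0$:

$$\operatorname{Res}f_1=-\tfrac43s^2(s^2-1)\ne0,\qquad \operatorname{Res}f_0=-\tfrac{16}{45}s^2(s^2-1)(4s^2-1)(4s^2-9).\tag{A.2}$$

A Liouvillian first integral gives an integrating factor $\mu$ with $d\log\mu$ rational in $q$ and $Y/G$. It satisfies

$$\Big[\partial_q+\Big(f_1+\frac{f_0}Y\Big)\partial_Y\Big]\log\mu=\frac{f_0}{Y^2}.$$

Expanding at $Y=\infty$,

$$\log\mu=c\log Y+m_0(q)+\sum_{n\ne0}m_n(q)Y^n .$$

Here $c$ is constant and only finitely many positive powers occur. For $n\ne0$ the function $m_nG^n$ is rational, so $m_n$ is meromorphic at $q=0$ and $\partial_qm_n$ has no residue there.

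Suppose the highest power is $n\ge1$. Then $m_n$ is a non-zero constant. Since $G$ is not rational, $n\geq2$. The next order gives $\partial_qm_{n-1}=-nm_nf_1$, contradicting (A.2). So there are no positive powers.

At order $Y^{-1}$ we have $\partial_qm_{-1}=-cf_1$. Hence $c=0$ and $m_{-1}$ is constant. This constant vanishes, again because $G$ is not rational.

At order $Y^{-2}$ we are left with $\partial_qm_{-2}=f_0$. Therefore $\operatorname{Res}f_0=0$, which forces $s=3/2$.

### A.3 Integer $s\ge2$

At the fixed point $C$, which may be complex, both $A$ and the divergence are non-zero. An integrating factor cannot be regular and non-zero at a fixed point with non-zero divergence. By [18], integrability thus requires a polynomial $F$ as in (A.1).

Its top-degree part is invariant under the quadratic part of (2.2). The invariant lines of the latter through the origin are $Q=0$, $U=0$ and $V=0$. The top-degree part is therefore $Q^iU^jV^l$, up to a constant factor. With $\theta=2P-sQ$, this gives

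$$F'/F=-i\theta+j(V-\theta)+l(U-\theta).\tag{A.3}$$

On the conic, where $V=B/U$, the function $F$ is a non-zero Laurent polynomial $\varphi(U)$ of degree at most $i+j+l$. By (2.5) and (A.3),

$$\frac{U}{\varphi}\frac{d\varphi}{dU}=\frac{[(i+j)(s-2)+ls]\,U^2-[(i+l)(s+2)+js]\,B}{(s-2)U^2+(s+2)B}.\tag{A.4}$$

The limit $U\to\infty$ forces $l=0$. The limit $U\to0$ shows that $js/(s+2)$ is an integer.

For $s\geq 2$ the eigenvalues at $C$ have a non-real ratio. The point is therefore analytically linearizable, and its two separatrices are the only invariant analytic curves through it. Since $F$ is square-free, it vanishes on them to orders $n_1,n_2\in\{0,1\}$.

The value of (A.3) at $C$ is $-P(i+j/s)$. It must equal the combination of the eigenvalues with coefficients $n_1,n_2$. The table in section 3 then gives $n_1=n_2=i+j/s$. As $F$ is not constant, $(i,j)=(1,0)$ or $(0,s)$.

In the first case parity gives $F=Q$, which is not invariant because $B\neq0$. In the second, $s^2/(s+2)$ is an integer, so $s=2$ and $F=U^2+\text{const}$. But (A.4) then gives $\varphi\propto1/U$, a contradiction. No integer $s\ge2$ is solvable.

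## References

[1] D. Blas, O. Pujolas and S. Sibiryakov, arXiv:0909.3525.

[2] P. Hořava, Phys. Rev. D 79 (2009) 084008.

[3] E. Kiritsis, *Spherically symmetric solutions in modified Hořava–Lifshitz gravity*, arXiv:0911.3164.

[4] C. Eling and T. Jacobson, Class. Quant. Grav. 23 (2006) 5625.

[5] J. Zhu and H. Li, arXiv:2606.27995.

[6] T. Griffin, P. Hořava and C. Melby-Thompson, *Lifshitz gravity for Lifshitz holography*, Phys. Rev. Lett. 110 (2013) 081602.

[7] J. Bellorín, A. Restuccia and A. Sotomayor, *Wormholes in Hořava gravity with cosmological constant*, arXiv:1501.04568.

[8] J. Bellorín, *Quasi-Einstein metrics from Hořava gravity*, arXiv:2609.38605.

[9] C. Böhm, *Non-compact cohomogeneity one Einstein manifolds*, Bull. Soc. Math. France 127 (1999) 135.

[10] V. Gavrilov, V. Ivashchuk and V. Melnikov, Class. Quant. Grav. 13 (1996) 3039; A. Dancer and M. Wang, Commun. Math. Phys. 208 (1999) 225.

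[11] W. Boucher, G. Gibbons and G. Horowitz, Phys. Rev. D 30 (1984) 2447.

[12] X. Wang, arXiv:math/0210165.

[13] S. Brendle, *Rotational symmetry of self-similar solutions to the Ricci flow*, Invent. Math. 194 (2013) 731.

[14] G. Anderson and B. Chow, Calc. Var. PDE 23 (2005) 1.

[15] E. Delay, arXiv:2611.30754.

[16] D. DeTurck and J. Kazdan, Ann. Sci. École Norm. Sup. 14 (1981) 249.

[17] M. Singer, Trans. Amer. Math. Soc. 333 (1992) 673.

[18] C. Christopher, Electron. J. Differential Equations 1999, no. 49.
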